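\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bcc}{L_{\mathrm{bcc}}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\title{The degree-diameter problem for Abelian Cayley graphs on three generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $k$, the largest size of an undirected Cayley graph of diameter at most $k$ of an Abelian group on three generators. The answer is the one conjectured by Dougherty and Faber; it was previously known only asymptotically and for $k\le18$. For $k\ge15$ we also find all of the optimal graphs, and they turn out to be circulant. The proof rests on a structure theorem for lattice coverings of $\R^3$ by regular octahedra with density less than $4/3$. The same method proves the companion conjecture, in which a generator of order $2$ is added, for all $k\ge31$.
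\end{abstract}

\maketitle

\subsection*{Introduction}

How many vertices can a Cayley graph of an Abelian group have, if the number of generators and the diameter $k$ are prescribed? For undirected graphs on one or two generators the answers, $2k+1$ and $2k^2+2k+1$, have long been known. In this paper we answer the question for three generators. For a positive integer $m$, put
$$N(m)=4\Bigl\lfloor\frac m3\Bigr\rfloor\Bigl\lfloor\frac{m+1}3\Bigr\rfloor\Bigl\lfloor\frac{m+2}3\Bigr\rfloor+m.$$
We will show (Theorem~\ref{main}) that the largest size is
$$N(2k+1)=\begin{cases}(32k^3+48k^2+54k+27)/27&\text{if }k\equiv0\pmod3,\\
(32k^3+48k^2+78k+31)/27&\text{if }k\equiv1\pmod3,\\
(32k^3+48k^2+54k+11)/27&\text{if }k\equiv2\pmod3,\end{cases}$$
as conjectured by Dougherty and Faber \cite{DF}. In particular, this settles the degree-diameter problem for circulant graphs of degree $6$. With an additional generator of order $2$, the largest size is $2N(2k)$ for $k\ge31$ (Theorem~\ref{seven}).

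Throughout, $|x|$ is the $\ell^1$ norm of $x\in\R^3$, $\bar S_r$ is the octahedron $\{x:|x|\le r\}$, and $S_k=\bar S_k\cap\Z^3$. A finite Abelian group with three given generators is $\Z^3/L$ for a lattice $L$, and its size is $\det L$. We start from the following facts. (Statements of \cite{DF} are numbered as in the arXiv version.)

\begin{proposition}[{Dougherty and Faber \cite[Proposition 2, Theorem 15, Table 1]{DF}}]\label{known}\

\textup{(a)} The undirected Cayley graph of $\Z^3/L$ has diameter at most $k$ if and only if $S_k+L=\Z^3$.

\textup{(b)} For each $k\ge0$ there is such a lattice with $\Z^3/L$ cyclic of size $N(2k+1)$.

\textup{(c)} For $k\le14$ there is no such lattice with $\det L>N(2k+1)$.
\end{proposition}

Part (c) is the result of an exhaustive computer search. Our treatment of $k\ge15$ uses no computer calculation.

The plan is as follows. A good covering of $\Z^3$ by $S_k$ is first turned into a covering of $\R^3$ by $\bar S_{k+1}$. We then show that every real covering of density less than $4/3$ has a generating set satisfying the same linear inequalities as the body-centered cubic covering. These inequalities place $L$ so close to a body-centered cubic lattice that the remaining possibilities can be listed.

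\subsection*{Earlier work}

Chen and Jia \cite{CJ} constructed circulant graphs on three generators of size $\frac{32}{27}k^3+O(k^2)$. Dougherty and Faber \cite{DF} improved the lower-order terms to $N(2k+1)$ and related the problem to coverings by octahedra. They proved that the lattice $\bcc$ of integer vectors whose coordinates have equal parity is locally optimal, with density $9/8$. Their search was carried as far as $k=18$; see Lewis \cite{Lewis}, who also lists one graph of size $N(2k+1)$ for $k\equiv1\pmod3$ and two for the other values of $k$.

The closest earlier result is that of Lian and Xue \cite{LX}, who proved that $9/8$ is the least density of a lattice covering by octahedra. With \cite[Proposition 4]{DF} this bounds the size by $\frac{32}{27}(k+\frac32)^3$, which exceeds $N(2k+1)$ by about $\frac{32}9k^2$. (The corresponding density problem for the tetrahedron, which governs the directed case, has been solved by Xue \cite{Xue}.)

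Lian and Xue show that a covering of density \emph{less than} $9/8$ would have a basis whose Kuhn tetrahedra each fit in the octahedron, and they then reach a contradiction. The coverings that arise from graphs have density greater than $9/8$, so we need this conclusion in a range where coverings exist. Theorem~\ref{structure} provides it for all densities below $4/3$.

Several ingredients below have counterparts in \cite{LX}: the estimate in Lemma~\ref{product}, the unimodularity of tetrahedra with short edges, the degree argument in Lemma~\ref{start}, and the passage from Kuhn tetrahedra to singular values. We prove the versions we need. Theorem~\ref{structure} itself is proved differently, by exchanging one superbase for another as in the reduction theory of three-dimensional lattices \cite{CS}. Our study of lattice points inside a circumscribed simplex is in the spirit of Scarf \cite{Scarf}.

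\subsection*{From integer coverings to real coverings}

If $S_k+L=\Z^3$, then $\bar S_{k+3/2}+L=\R^3$ by rounding. When $\det L$ is large, a smaller radius will do.

\begin{proposition}\label{cube}
If $k\ge2$, $S_k+L=\Z^3$, and $\det L>(k+1)^3$, then $\bar S_{k+1}+L=\R^3$.
\end{proposition}

\begin{proof}
Suppose that $y$ is at distance greater than $k+1$ from $L$. Let $o$ be the center of a unit cube with integer vertices that contains $y$. The distances from $y$ to two opposite vertices have sum $3$, so $y$ is within $2$ of the first or within $1$ of the second. Hence no vertex is within $k-1$ of $L$, and all eight are at distance exactly $k$. It follows that $o$ is at distance $k+\frac32$ from $L$.

For each sign vector $\varepsilon$, choose $p_\varepsilon\in L$ at distance $k$ from $o+\varepsilon/2$. Since $p_\varepsilon$ is no nearer to the neighboring vertices,
$$p_\varepsilon\in o+\varepsilon/2+k\operatorname{conv}\{\varepsilon_1e_1,\varepsilon_2e_2,\varepsilon_3e_3\}.$$
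The midpoint of two of these points is at distance less than $k+\frac32$ from $o$, so it is not in $L$. Thus the eight points represent the eight classes of $L/2L$.

Consider the seven differences from one of the points. Three of them are dependent modulo $2L$ exactly when their determinant is an even multiple of $\det L$. These determinants cannot all vanish, because the Fano plane is not realizable over $\R$. So some four of the $p_\varepsilon$ span a tetrahedron whose determinant (six times its volume) is at least $2\det L$.

We show that this determinant is at most $2(k+1)^3$. It is affine in each point, so we may assume that each $p_\varepsilon-o$ has one long coordinate $\pm(k+\frac12)$ and two coordinates $\pm\frac12$. A tetrahedron in a box has determinant at most twice the volume of the box. If some axis carries no long coordinate, this gives the bound $2(2k+1)^2\le2(k+1)^3$. Otherwise one axis, say the first, carries two long coordinates and the others one each. If those two have the same sign, the points lie in a cube of side $k+1$, and we are done.

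If they have opposite signs, compute the determinant from the difference of these two points and the vectors from their midpoint to the other two. The entries are bounded in absolute value by $(2k+1,1,1)$, $(\frac12,k+1,1)$, and $(\frac12,1,k+1)$. So the determinant is at most $(2k+1)((k+1)^2+1)+k+2\le2(k+1)^3$.
\end{proof}

\subsection*{Three bounds on the determinant}

From here through Theorem~\ref{structure}, $L$ is a lattice in $\R^3$ such that
\begin{equation}\label{standing}
\bar S_{1/2}+L=\R^3\qquad\text{and}\qquad\delta:=4\det L>\tfrac12 .
\end{equation}
Since $\bar S_{1/2}$ has volume $1/6$, the inequality says that the density is less than $4/3$. Call $v\in L$ \emph{short} if $|v|\le1$. Let
$$u_1=(1,1,1),\quad u_2=(1,-1,-1),\quad u_3=(-1,1,-1),\quad u_4=(-1,-1,1).$$
These vectors have sum $0$, and $|x|=\max_i|u_i\cdot x|$. If $x_1,x_2,x_3$ is a basis of $L$, then every $3\times3$ minor of the matrix $(u_i\cdot x_j)$ is $\pm\delta$. Let $\|x\|$ be the sum of the positive numbers among the $u_i\cdot x$; note that $\|-x\|=\|x\|$.

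\begin{lemma}\label{product}
For any basis $x_1,x_2,x_3$ of $L$, we have $\delta\le\|x_1\|\,\|x_2\|\,\|x_3\|$.
\end{lemma}

\begin{proof}
The vector $(u_i\cdot x)_i\in\R^4$ is $\|x\|$ times a convex combination of vectors $e_i-e_j$. A matrix whose columns are of this last form has all minors equal to $0$ or $\pm1$.
\end{proof}

\begin{lemma}\label{prism}
There is no basis $x,y,z$ of $L$ for which $x\pm z$, $y\pm z$, and $(x-y)\pm z$ are all short.
\end{lemma}

\begin{proof}
Put $c_i=|u_i\cdot z|$. The point $(u_i\cdot x,u_i\cdot y)$ lies in $1-c_i$ times the hexagon with vertices $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. Two points of this hexagon have determinant at most $1$. Expanding the minor on any three rows $i,j,l$, we get
$$\delta\le c_i(1-c_j)(1-c_l)+c_j(1-c_i)(1-c_l)+c_l(1-c_i)(1-c_j).$$
The right side is affine in each variable. By checking vertices, it is at most $\frac12$ on $[0,\frac12]^3$ and on $[\frac12,1]^2\times[0,1]$. Among the four numbers $c_i$, either three are at most $\frac12$ or two are at least $\frac12$. So $\delta\le\frac12$, contrary to \eqref{standing}.
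\end{proof}

\begin{lemma}\label{unimodular}
Four noncoplanar points of $L$ with short differences form an affine basis of $L$.
\end{lemma}

\begin{proof}
Choose constants so that the functions $w_i(x)=u_i\cdot x+\mathrm{const}$ take values in $[0,1]$ at the four points. Their sum is a constant $\Sigma$. Replacing each $w_i$ by $1-w_i$ if necessary, assume $\Sigma\le2$. If $\Sigma<1$, add $(1-\Sigma)/4$ to each $w_i$. Now $\Sigma=1+t$ with $0\le t\le1$, and each of the four vectors $w(p)\in\R^4$ is a convex combination of vectors $e_i+te_j$ with $i\ne j$. Their determinant is $\pm(1+t)n\delta$, where $n$ is the index of the sublattice generated by the differences.

View four columns of the form $e_i+te_j$ as the edges of a multigraph on four vertices. Expanding along vertices of degree at most $1$ gives factors $0$, $1$, or $t$, and leaves disjoint cycles. An even cycle contributes at most $1$ in absolute value. There is at most one triangle, and it contributes $1+t^3$ or $t+t^2$. So the determinant is at most $1+t$ in absolute value. Hence $n\delta\le1$ and $n=1$.
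\end{proof}

\subsection*{Cells and superbases}

A \emph{cell} is an affine basis of $L$ whose six edges are short. We do not distinguish a cell from its translates or its negative. The \emph{excess} of a cell $\sigma$ is
$$\ex(\sigma)=\max\Bigl\{0,\ \max_{\epsilon=\pm1}\ \sum_{i=1}^4\max_{p\in\sigma}\epsilon u_i\cdot p-2\Bigr\}.$$
The cell is \emph{good} if its excess is $0$, and \emph{bad} otherwise. (The good cells are those that fit in a translate of $\bar S_{1/2}$.)

A \emph{superbase} consists of vectors $v_1,v_2,v_3,v_4$ with sum $0$, any three of which form a basis of $L$. It is \emph{short} if all the $v_i$ and $v_i+v_j$ ($i\ne j$) are short. Its cells are the sets $\{0,v_i,v_i+v_j,v_i+v_j+v_l\}$ with $i,j,l$ distinct. There are three of them, one for each cyclic order of the $v_i$ up to reversal. They and their negatives are the six Kuhn tetrahedra.

The \emph{diagonals} of a cell $\sigma=\{p_1,p_2,p_3,p_4\}$ are the vectors $p_i+p_j-p_l-p_n$ with $\{i,j,l,n\}=\{1,2,3,4\}$. If $d=p_1+p_2-p_3-p_4$ is short, then
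$$[\sigma;d]=(p_3-p_1,\ p_2-p_3,\ p_4-p_2,\ p_1-p_4)$$
is a short superbase with $\sigma$ as a cell. Up to order and sign, every short superbase having $\sigma$ as a cell comes from a short diagonal in this way. We will often put
\begin{equation}\label{acf}
p_3=0,\qquad p_1=a,\qquad p_2=c,\qquad p_4=f.
\end{equation}

\begin{lemma}\label{flip}
Let $\sigma$ be a cell, and suppose that $q=p_1+p_2-p_3$ differs from each $p_i$ by a short vector. Let $\sigma_1$ and $\sigma_2$ be obtained from $\sigma$ by putting $q$ in place of $p_1$ and $p_2$, respectively. Let $\tau$ be the cell of $[\sigma;q-p_4]$ that does not have $p_1-p_2$ as an edge. Then $\tau=\{p_2,q,p_4,p_4+p_2-p_3\}$, and there is a short superbase with cells $\sigma_1,\sigma_2,\tau$.
\end{lemma}

\begin{proof}
In the notation \eqref{acf}, the superbase $[\sigma;q-p_4]=(-a,c,f-c,a-f)$ has the cells $\sigma$, $\{a,c,a+c,f\}$, and $\tau=\{c,a+c,f,f+c\}$. The superbase $(c,a,f-a-c,-f)$ is short, and its cells are $\sigma_1$, $\sigma_2$, and $\{0,c,f-a,f\}=f+c-\tau$.
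\end{proof}

\begin{lemma}\label{start}
There is a short superbase.
\end{lemma}

\begin{proof}
By Minkowski's theorem, the dual lattice has a primitive vector $\nu$ whose coordinates are at most $(\det L)^{-1/3}<2$ in absolute value. So $\nu\cdot v\in\{0,\pm1\}$ for every short $v$.

Take an $L$-invariant triangulation of $\R^3$. Send each vertex to a lattice point within distance $\frac12$, compatibly with translation by $L$, and extend affinely. Since $L$ is discrete, for a fine enough triangulation each simplex goes to a possibly degenerate tetrahedron with short edges. The induced map of $\R^3/L$ is homotopic to the identity, so almost every point is covered with signed multiplicity $1$.

Hence the signed areas in which these tetrahedra meet the plane $\nu\cdot x=h$, counted modulo $L$, have a nonzero sum that is independent of $h\in(0,1)$. A tetrahedron with three vertices in one layer $\nu\cdot x\in\Z$ contributes a multiple of $h^2$ or $(1-h)^2$. No combination of these two functions is a nonzero constant. So some nondegenerate tetrahedron has two vertices in each of two adjacent layers.

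Write it as $\{0,-a,x,x+b\}$, with $\nu\cdot a=\nu\cdot b=0$ and $\nu\cdot x=1$. By Lemma~\ref{unimodular}, $a,b,x$ is a basis. The vectors $a$, $b$, $x$, $x+a$, $x+b$, and $x+a+b$ are short.

The point $(a+b)/2$ is within $\frac12$ of $L$, so there is a short $w\equiv a+b\pmod{2L}$. Since $\nu\cdot w$ is even, it is $0$, and $w=ia+jb$ with $i,j$ odd. Relabeling the parallelogram $\{x,x+a,x+b,x+a+b\}$, we may assume $i\ge j\ge1$. Then $a+b=w/i+(1-j/i)b$ is short, and so is the superbase $(a,b,x,-a-b-x)$.
\end{proof}

\subsection*{The hole in a bad cell}

Octahedra centered at the vertices of a bad cell leave a tetrahedral hole, which must be covered by other octahedra. We now determine where their centers can be.

Let $\sigma$ have excess $s>0$, attained for the sign $\epsilon$. Put $t=1-s$ and
$$w_i(x)=1+\epsilon u_i\cdot x-\max_{p\in\sigma}\epsilon u_i\cdot p\qquad(1\le i\le4).$$
These coordinates have sum $1+t<2$, and they lie in $[0,1]$ at the vertices of $\sigma$. So $t\ge0$, and no vertex has two coordinates equal to $1$. We may therefore label the vertices so that $w_i(p_i)=1$. Write $z_{ij}=w_i(p_j)$ for $i\ne j$; then
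$$z_{ij}\ge0,\qquad\sum_{i\ne j}z_{ij}=t\quad\text{for each }j.$$
The matrix $W=(w_i(p_j))$ is strictly diagonally dominant by columns, so its determinant is positive and equals $(1+t)\delta$.

Call $q\in L$ \emph{inner} for $\sigma$ if $-s<w_i(q)<1$ for all $i$. Call it \emph{close} if $0\le w_i(q)<1$ for all $i$. A close point differs from each vertex by a short vector. We abbreviate $p_i+p_j-p_l$ to $(ij|l)$.

\begin{lemma}\label{inner}
Every inner point is of the form $(ij|l)$ with $i,j,l$ distinct, where
\begin{equation}\label{innerineq}
z_{ij}<z_{il},\qquad z_{ji}<z_{jl},\qquad z_{li}+z_{lj}>t.
\end{equation}
Different inner points have different pairs $\{i,j\}$ and different triples $\{i,j,l\}$.
\end{lemma}

\begin{proof}
Write the inner point as $q=\sum\lambda_jp_j$, with integers $\lambda_j$ of sum $1$. We claim that $|\lambda_j|\le1$. By symmetry take $j=4$. By Cramer's rule and $\delta>\frac12$, it is enough to show that
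$$|\det(w(p_1),w(p_2),w(p_3),w(q))|\le1+t.$$
By convexity we may replace $w(p_j)$ by $e_j+te_{\pi(j)}$, where $\pi(j)\ne j$, and $w(q)$ by a permutation $w$ of $(1,1,0,-s)$.

The determinant is then $C\cdot w$, where $C_j=-tC_{\pi(j)}$ for $j\le3$. The entry $C_4$ is $1$, $1-t^2$, or $1+t^3$ according as $\pi$ has no cycle, a $2$-cycle, or a $3$-cycle in $\{1,2,3\}$. In the last case $C=(0,0,0,1+t^3)$, and the bound holds. In the other cases $0\le C_4\le1$, and each other $C_j$ is $0$ or $(-t)^hC_4$ with $h\ge1$. Therefore
$$-(1+t)=-2t-s\le C\cdot w\le1+t^2+st=1+t,$$
which proves the claim.

A vertex of $\sigma$ is not inner, so $q=(ij|l)$. The inequalities \eqref{innerineq} say that $w_i(q)<1$, $w_j(q)<1$, and $w_l(q)>-s$. If $(12|3)$ and $(12|4)$ were both inner, the $z$'s in the first two columns would add up to more than $2t$. If $(12|3)$ and $(13|2)$ were both inner, we would have $z_{12}<z_{13}<z_{12}$.
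\end{proof}

\begin{lemma}\label{close}
Every bad cell has a close point.
\end{lemma}

\begin{proof}
Fix $j$, and consider the point with $w_i=\frac12-\theta$ for $i\ne j$ and $w_j=\frac12-s+3\theta$. Some $q_j\in L$ is within $\frac12$ of this point for arbitrarily small $\theta>0$. Then $q_j$ is inner, and $w_i(q_j)\ge0$ for $i\ne j$.

Suppose that no $q_j$ is close. Then $w_j(q_j)<0$, so the $q_j$ are distinct. Let $\phi(j)$ be the index missing from the triple of $q_j$. By Lemma~\ref{inner}, $\phi$ is a permutation. An inner point $(ab|l)$ has $w_a,w_b\ge1-t>0$. So if $\phi(j)\ne j$, then $q_j=(ab|j)$, where $\{a,b\}$ is the complement of $\{j,\phi(j)\}$.

If $\phi$ has a $2$-cycle, two of the points share a pair, which is impossible. If $\phi$ has the cycle $(1\,2\,3)$, then $(34|1)$, $(14|2)$, and $(24|3)$ are inner, and \eqref{innerineq} gives $z_{43}<z_{41}<z_{42}<z_{43}$. If $\phi=(1\,2\,3\,4)$, the points are $(34|1)$, $(14|2)$, $(12|3)$, and $(23|4)$. Then \eqref{innerineq} gives eight different $z$'s with sum greater than $4t$, although all twelve have sum $4t$.

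So $\phi$ is the identity, and $q_j=(ab|\psi(j))$ with $\{a,b,j,\psi(j)\}=\{1,2,3,4\}$. Since $w_j(q_j)<0$, the entry $z_{j\psi(j)}$ is the largest $z$ in row $j$. By \eqref{innerineq}, $\psi(a)\ne b$ and $\psi(b)\ne a$. Thus $\psi$ maps the complement of $\{j,\psi(j)\}$ into $\{j,\psi(j)\}$. Also $\psi$ has no fixed point, and it has no $2$-cycle because the pairs are different. Applying this to the index $\psi^2(j)$ gives $\psi^3(j)=j$ for every $j$. This is impossible for a map of a four-element set without fixed points.
\end{proof}

Suppose now that $q=(12|3)$ is close, and put
$$g=1-w_1(q)=z_{13}-z_{12}>0,\qquad h=1-w_2(q)=z_{23}-z_{21}>0.$$
Define $\sigma_1$ and $\sigma_2$ as in Lemma~\ref{flip}.

\begin{lemma}\label{drop}
We have $\ex(\sigma_1)=\max(0,s-g)$ and $\ex(\sigma_2)=\max(0,s-h)$. If $\sigma_i$ is bad, then its inner points are inner for $\sigma$.
\end{lemma}

\begin{proof}
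On $\sigma_1$ the maxima of $w_2,w_3,w_4$ are still $1$. The maximum of $w_1$ is $1-g$ if $g<s$, and it is at most $t$ otherwise. All the $w_i$ are nonnegative on $\sigma_1$, so the sign $-\epsilon$ gives no excess. This proves the formula. If $g<s$, the coordinates belonging to $\sigma_1$ are $(w_1+g,w_2,w_3,w_4)$, and the last statement follows. The argument for $\sigma_2$ is the same.
\end{proof}

\begin{lemma}\label{second}
Suppose also that one of the diagonals $p_1+p_3-p_2-p_4$ and $p_2+p_3-p_1-p_4$ is short. Then either $\sigma_1$ and $\sigma_2$ are both good, or, for some $i\in\{1,2\}$, there is a short superbase whose cells are $\sigma_{3-i}$ and two cells of excess less than $\ex(\sigma_i)$.
\end{lemma}

\begin{proof}
Assume that the second alternative fails. By symmetry, let the first of the two diagonals be the short one. In the notation \eqref{acf}, the vectors $a$, $c$, $a\pm c$, $f$, $f-a$, $f-c$, and $f-a\pm c$ are short.

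Suppose that $\sigma_1$ is bad, and let $q'$ be close for $\sigma_1$. Then $q'$ is inner for $\sigma$ and is not $q$, so its pair is not $\{1,2\}$ and its triple is not $\{1,2,3\}$. Nor is it $(14|2)$, $(24|1)$, or $(13|4)$, because each of these has a coefficient $\pm2$ with respect to $\sigma_1$. Five possibilities remain.

If $q'$ is $(24|3)=p_2+p_4-p_3$ or $(34|1)=p_2+p_4-q$, apply Lemma~\ref{flip} to $\sigma_1$ and $q'$. The superbase $[\sigma_1;p_2+p_4-p_3-q]$ has the cells $\sigma_1,\sigma_2,\tau$, and the one without the edge $p_2-p_4$ is $\sigma_2$. By Lemma~\ref{drop}, the second alternative holds, contrary to assumption.

If $q'=(14|3)=f+a$, then $f+a$ and $f-c+a$ are short. This contradicts Lemma~\ref{prism} with $(x,y,z)=(f,c,a)$. If $q'=(34|2)=f-c$, then $f-2c$ and $f-a-2c$ are short. This contradicts Lemma~\ref{prism} with $(x,y,z)=(f-c,a,c)$. So $q'=(23|4)=c-f$, and $q-q'=f+a$ is short.

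The last two paragraphs did not use the extra short diagonal. So, if $\sigma_2$ is bad, the same reasoning shows that $f+c$ is short. This contradicts Lemma~\ref{prism} with $(x,y,z)=(f,a,c)$. Hence $\sigma_2$ is good, and $z_{23}\ge h\ge s$.

It remains to rule out the case where $\sigma_1$ is bad and $q'=(23|4)$. If $w_1(q')\ge0$, then $p_1-q'=f-c+a$ is short, and Lemma~\ref{prism} applies to $(f,c,a)$ again. So $-g\le w_1(q')<0$. From this, \eqref{innerineq}, $w_4(q')\ge0$, and $w_3(q)\ge0$, we have
$$z_{12}+z_{13}<z_{14}\le2z_{13},\quad z_{23}<z_{24},\quad z_{32}<z_{34},\quad z_{42}+z_{43}\ge1,\quad z_{31}+z_{32}\ge1.$$
The third coordinate of the short diagonal gives $z_{31}\le z_{32}+z_{34}$, so $z_{34}>\frac13$. Also
$$z_{41}\le t-z_{31}<z_{32}<1-z_{42}\le z_{43}.$$
It follows that $w(p_1)-w(p_3)$ has only one positive entry, while $w(p_4)-w(p_3)$ and $w(p_4)-w(p_2)$ have only one negative entry each. Lemma~\ref{product} now gives
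$$\delta\le(1-z_{13})PQ,\qquad\text{where }P=1-z_{34}<\tfrac23,\quad Q=1-z_{24}.$$
Since $s<z_{24}$, we have $2z_{13}\ge z_{14}=1-s-z_{24}-z_{34}\ge P+2Q-2$. Therefore
$$\delta\le PQ(2-P/2-Q)\le P(1-P/4)^2\le\tfrac{25}{54}<\tfrac12,$$
a contradiction.
\end{proof}

\subsection*{Thin coverings by octahedra}

We can now prove the structure theorem.

\begin{theorem}\label{structure}
If $\bar S_{1/2}+L=\R^3$ and $\det L>1/8$, then $L$ has a short superbase all of whose cells are good.
\end{theorem}

\begin{proof}
There are finitely many short superbases, and by Lemma~\ref{start} there is at least one. Choose one, $\mathcal B$, for which the largest excess $s$ of a cell is as small as possible. Subject to this, let as few cells as possible have excess $s$. Suppose that $s>0$. Let $\sigma$ be a cell of $\mathcal B$ with excess $s$, and let $q=(12|3)$ be close for $\sigma$. We use the notation of the preceding section.

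If $\mathcal B=[\sigma;p_1+p_2-p_3-p_4]$, then Lemmas \ref{flip} and \ref{drop} give a better superbase. So, after exchanging the indices $1$ and $2$ if necessary, $\mathcal B=[\sigma;p_1+p_3-p_2-p_4]$. The first coordinate of this short diagonal gives $z_{14}\ge g$. The second alternative of Lemma~\ref{second} would also give a better superbase. So $\sigma_1$ and $\sigma_2$ are good; that is, $g,h\ge s$. By Lemma~\ref{flip} and the choice of $\mathcal B$, the cell
$$\tau=\{p_2,\ q,\ p_4,\ p_4+c\}$$
has excess $s'\ge s$.

We have $\mathcal B=(c-a,-c,f,a-f)$. Its other two cells are $\rho_1=\{a,c,f,f+c\}$ and $\rho_2=\{a,c,a+c,f+c\}$. They are obtained from $\tau$ by putting $p_1$ in place of $q$ and $p_4$, respectively. Both have excess less than $s'$. For otherwise $s'=s$ and $\mathcal B$ has two cells of excess $s$, while the superbase with cells $\sigma_1,\sigma_2,\tau$ has only one.

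Since $\tau$ is bad, either the maxima of $w_1,\dots,w_4$ on $\tau$ are attained at four different vertices, or the minima are; this depends on the sign that gives the excess. In the first case $q$ must maximize $w_1$, because $p_2$ exceeds it in $w_2$ and $w_3$, and $p_4$ exceeds it in $w_4$. As $w_1(p_1)>w_1(q)$, we get $\ex(\rho_1)>s'$, which is false. So we are in the second case, and
$$s'=t-1-\sum_i\min_\tau w_i .$$

The vertex $p_4$ minimizes $w_2$, because $p_4+c$ is lower in $w_1$ and $w_3$, and $q$ is lower in $w_4$. Furthermore,
$$w_1(q)>w_1(p_2),\qquad w_3(p_2)>w_3(q),\qquad w_4(p_4+c)>w_4(p_2).$$
So $(w_1,w_3,w_4)$ are minimized either at $(p_4+c,q,p_2)$ or at $(p_2,p_4+c,q)$. In the former case the sum of the minima is $(z_{14}-g)+z_{24}+w_3(q)+z_{42}\ge0$, which would make $s'$ negative. So the latter case holds, and the column sums give
\begin{equation}\label{sprime}
s'=z_{14}+z_{43}-z_{41}-t.
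\end{equation}

Put
$$g'=w_4(p_1)-w_4(q)=z_{43}-z_{42},\qquad h'=w_2(p_1)-w_2(p_4)=z_{21}-z_{24}.$$
Then $\ex(\rho_1)\ge s'-g'$ and $\ex(\rho_2)\ge s'-h'$, so $g',h'>0$. Also $w_1(p_1)>w_1(p_2)$ and $w_3(p_1)>w_3(q)$, and $p_1$ differs from each vertex of $\tau$ by a short vector. Hence $p_1=q+p_4-(p_4+c)$ is close for $\tau$, and $\rho_1,\rho_2$ are the two cells that it produces.

The diagonal $q+(p_4+c)-p_4-p_2=a+c$ of $\tau$ is short, so Lemma~\ref{second} applies to $\tau$ and $p_1$. Its second alternative would give a superbase better than $\mathcal B$. Therefore $\rho_1$ is good, and $g'\ge s'$.

Now consider the coordinates $w_1,w_4,w_2$ of the basis $p_1-p_3$, $p_4-p_1$, $p_2-p_3$. They form the matrix
$$\begin{pmatrix}A&-X&-g\\-X'&B&-g'\\-h&-h'&C\end{pmatrix},\qquad
\begin{aligned}&A=1-z_{13},\quad B=1-z_{41},\quad C=1-z_{23},\\&X=1-z_{14},\quad X'=z_{43}-z_{41}.\end{aligned}$$
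Its determinant is $\det W/(1+t)=\delta$; the sign can be checked at $W=I$. All nine letters denote positive numbers, $X'$ by \eqref{sprime}. Expanding, we get $\delta\le C(AB-XX')$.

The third column sum and \eqref{sprime} give
$$X'=A+B+C-2-s,\qquad X=A+B+C-2-s'.$$
We have $s\le g\le1-A$. Also $s'\le g'\le1-B$, because $w_4(q)=z_{41}-g'\ge0$. So, with $\kappa=3-C$,
$$X'\ge2A+B-\kappa,\qquad X\ge A+2B-\kappa.$$
If either right side is negative, then $AB\le\kappa^2/8$ by the inequality of arithmetic and geometric means. If neither is, then
$$AB-XX'\le3\kappa(A+B)-2(A+B)^2-\kappa^2\le\kappa^2/8.$$
In both cases $\delta\le C(3-C)^2/8\le\frac12$, contrary to \eqref{standing}.
\end{proof}

\subsection*{The matrix of a superbase}

The vectors $u_i$ form a superbase of $\bcc$. So any superbase can be written $v_i=Mu_i$ for a matrix $M$, and then $L=M\bcc$ and $\det L=4|\det M|$. Put
$$T=\tr M,\qquad S=\tfrac12(M+M^{\mathsf T}),\qquad\alpha=(M_{32}-M_{23},\ M_{13}-M_{31},\ M_{21}-M_{12}).$$
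Call $M$ \emph{$D$-admissible} if $|Mu_i|\le D$ and $2|Me_j|\le D$ for all $i,j$, and if the inequalities
\begin{equation}\label{adm}
T+|\alpha_j|\le D\qquad(j=1,2,3)
\end{equation}
hold for every matrix $PMP'$, where $P$ and $P'$ are signed permutation matrices. The first condition implies that $|x\cdot My|\le D$ for all $x,y\in[-1,1]^3$.

\begin{lemma}\label{matrix}
If $\bar S_{D/2}+L=\R^3$ and $\det L>D^3/8$, then $L=M\bcc$ for a $D$-admissible matrix $M$ with $\det M>0$.
\end{lemma}

\begin{proof}
Scale so that $D=1$ and take the superbase of Theorem~\ref{structure}, negating it if necessary to make $\det M>0$. Its short vectors are the $Mu_i$ and the $2Me_j$. The cell $\{v_1,v_1+v_2,v_1+v_2+v_3,0\}$ is good, so
$$2(T+M_{13}-M_{31})=u_1\cdot v_1+u_2\cdot(v_1+v_2)+u_3\cdot(v_1+v_2+v_3)\le2.$$
A signed permutation matrix permutes the $u_i$ up to a common sign. Hence $PMP'$ is the matrix of a short superbase of $PL$ with good cells, and it satisfies the same inequality. This gives all of \eqref{adm}.
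\end{proof}

\begin{lemma}\label{frame}
Let $M$ be $D$-admissible, with $4\det M>\frac4{27}(\frac{31}{32}D)^3$. Then $\tr(MP)>\frac34D$ for some signed permutation matrix $P$ of determinant $1$.
\end{lemma}

\begin{proof}
Suppose not. For a quaternion $\xi=\xi_0+x$ with vector part $x$, let $R(\xi)$ be the matrix of $y\mapsto\xi y\bar\xi$. Write $|\xi|_2$ for the Euclidean norm. Let $Q_M$ be the symmetric bilinear form given by
$$Q_M(\xi,\xi)=D|\xi|_2^2-\tr(R(\xi)^{\mathsf T}M)=D|\xi|_2^2-(\xi_0^2-x\cdot x)T-2x\cdot Mx-2\xi_0\,x\cdot\alpha.$$
We claim that $Q_M(\xi,\xi)\ge D|\xi|_2^2/32$ for all $\xi$. Given this, take $R(\xi)$ to be the rotation in the polar decomposition of $M$. We find that the singular values of $M$ have sum at most $\frac{31}{32}D$, and this contradicts the assumption on $\det M$.

Let $\iota$ be one of $\pm i,\pm j,\pm k$, and let $\omega=3+u$, where $u$ is a sign vector. Then
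\begin{equation}\label{three}
Q_M(1,1)\ge D/4,\qquad Q_M(1,1+\iota)\ge0,\qquad Q_M(\omega,\omega)\ge D|\omega|_2^2/12.
\end{equation}
The first says that $T\le\frac34D$, and the second is \eqref{adm}. For the third, $|\omega|_2^2=12$ and
$$6(T+u\cdot\alpha)+2u\cdot Mu\le6\sum_{i,j}|M_{ij}|+2D\le11D.$$

The binary octahedral group consists of the $24$ Hurwitz units and the $24$ Hurwitz integers of squared norm $2$, the latter divided by $\sqrt2$. For $\gamma$ in this group, $R(\gamma)$ is a signed permutation matrix of determinant $1$, and $Q_M(\gamma\xi,\gamma\xi')=Q_{R(\gamma)^{\mathsf T}M}(\xi,\xi')$. So \eqref{three} remains true when both arguments are multiplied on the left by $\gamma$. In particular, $Q_M(\gamma,1+\iota)\ge0$ whenever $\gamma$ is a Hurwitz unit having inner product $1$ with $1+\iota$.

By the same invariance, we may assume that $\xi$ has the largest real part among its left multiples by Hurwitz units. Then
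$$\xi=\xi_0+\xi_1\iota_1+\xi_2\iota_2+\xi_3\iota_3,\qquad\xi_1\ge\xi_2\ge\xi_3\ge0,\qquad\xi_0\ge\xi_1+\xi_2+\xi_3,$$
where $\iota_1,\iota_2,\iota_3$ are $i,j,k$ up to order and signs. Put $r_l=1+\iota_l$ and $h_\pm=\frac12(1+\iota_1+\iota_2\pm\iota_3)$. Then $\xi$ is a nonnegative combination of
$$\omega_0=1,\quad\omega_1=r_1,\quad\omega_2=r_1+r_2=1+h_++h_-,\quad\omega_3=r_1+r_2+r_3=2+2h_+.$$
For $l\ne l'$, these expressions let us write $Q_M(\omega_l,\omega_{l'})$ as a sum of terms $Q_M(\gamma,1+\iota)$ of the kind just considered. So it is nonnegative. Also $(1-\iota_1)\omega_2$ is of the form $3+u$. Hence $Q_M(\omega_l,\omega_l)/(D|\omega_l|_2^2)$ is at least $\frac14,\frac14,\frac1{12},\frac1{12}$ for $l=0,1,2,3$, respectively.

Write $\xi=\sum y_l\omega_l/|\omega_l|_2$ with $y_l\ge0$. By the Cauchy--Schwarz inequality,
$$Q_M(\xi,\xi)\ge D\Bigl(\frac{y_0^2+y_1^2}4+\frac{y_2^2+y_3^2}{12}\Bigr)\ge\frac D{32}\Bigl(\sum y_l\Bigr)^2\ge\frac D{32}|\xi|_2^2.\qedhere$$
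\end{proof}

Replacing $M$ by $MP$ does not change the lattice. So we may now concentrate on matrices with large trace.

\begin{lemma}\label{near}
Let $M$ be $D$-admissible with $T>\frac34D$, and put $\eta=D-T$. Then $|M_{ij}\pm M_{ji}|\le\eta$ for $i\ne j$, and
$$4\det M=4\det S+\alpha\cdot S\alpha\le4\det S+D\eta^2\le\Phi(T):=\tfrac4{27}T^3+D(D-T)^2.$$
If $\det S>0$, then $S$ is positive definite.
\end{lemma}

\begin{proof}
The bound on $M_{ij}-M_{ji}$ is \eqref{adm}. Averaging two of the four inequalities $u_l\cdot Mu_l\le D$ gives $T\pm(M_{ij}+M_{ji})\le D$. The equation is the usual expansion of a determinant into symmetric and skew parts, and $\alpha\cdot S\alpha=\alpha\cdot M\alpha\le D\eta^2$.

By Gershgorin's theorem, the eigenvalues of $S$ are at most $D/2+\eta<T$. So $S$ cannot have two negative eigenvalues. Thus either $\det S\le0$, or $S$ is positive definite and $\det S\le(T/3)^3$.
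\end{proof}

The function $\Phi$ is convex for $T\ge0$, with $\Phi(\frac34D)=D^3/8$ and $\Phi(D)=\frac4{27}D^3$. Moreover, $M$ is diagonal when $T=D$. So the last three lemmas recover the theorem of Lian and Xue \cite{LX}, together with its case of equality.

\begin{corollary}
If $\bar S_{D/2}+L=\R^3$, then $\det L\le\frac4{27}D^3$, with equality only for $L=\frac D3\bcc$. \qed
\end{corollary}

\subsection*{Three generators}

We return to integer lattices, beginning with the ones that will turn out to be optimal. Let $b_i=\lfloor(m+i)/3\rfloor$, let $\beta$ be the integer nearest $m/3$, and let $\beta'=(m-\beta)/2$. Define
$$M_A=\begin{pmatrix}b_0&-\frac12&\frac12\\[2pt]\frac12&b_1&-\frac12\\[2pt]-\frac12&\frac12&b_2\end{pmatrix},\qquad
M_B=\begin{pmatrix}\beta&-\frac12&\frac12\\[2pt]\frac12&\beta'&0\\[2pt]-\frac12&0&\beta'\end{pmatrix},$$
the second only when $3\nmid m$. The lattices $L_A=M_A\bcc$ and $L_B=M_B\bcc$ lie in $\Z^3$ and have determinant $N(m)$. Lattices of these forms appear in \cite{DF}. The following uniform check of their covering property is included for completeness.

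\begin{proposition}\label{examples}
Let $m\ge31$, and let $M$ be $M_A$ or $M_B$. Suppose that $x\in\Z^3$ and that $0$ is a nearest point of $M\bcc$ to $x$. Then either $|x|<m/2$, or $|x|=|x-M\varepsilon|=m/2$ for some sign vector $\varepsilon$.
\end{proposition}

\begin{proof}
Choose $\varepsilon$ with all $\varepsilon_jx_j\ge0$. The lattice point $v=M\varepsilon$ has signs $\varepsilon$, and
$$|v_j|=M_{jj}+\sum_{i\ne j}\varepsilon_i\varepsilon_jM_{ji},\qquad|v|=m.$$
If $|x_j|\le|v_j|$ for all $j$, then $|x|+|x-v|=m$, and we are done.

When $x_j\ne0$, the inequality $|x|\le|x-2\varepsilon_jMe_j|$ gives
$$|x_j|\le M_{jj}+\sum_{i\ne j}\theta_{ij},$$
where $\theta_{ij}=\varepsilon_i\varepsilon_jM_{ji}$ if $x_i\ne0$, and $\theta_{ij}=|M_{ji}|$ if $x_i=0$. This settles the case where $x$ has no zero coordinate. If it has at least two, then $|x|\le\max_jM_{jj}+1<m/2$.

Suppose that only $x_i$ is zero, so that $\varepsilon_i$ may be chosen freely. For $j\ne i$, the bound on $|x_j|$ is the larger of the two possible values of $|v_j|$, and these are integers differing by at most $1$. If one of the two bounds is strict, choose $\varepsilon_i$ to suit the other coordinate; then $|x_j|\le|v_j|$ for all $j$. If both are attained, then $|x-v|=|x|-m+2|v_i|<|x|$, which is impossible.
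\end{proof}

To treat degrees $6$ and $7$ together, call $L\subseteq\Z^3$ an \emph{$m$-lattice} if it has this property: whenever $x\in\Z^3$, $p\in L$, and $|x-p|\ge m/2$, there is a point $q\ne p$ of $L$ with $|x-q|\le m/2$. This implies that $S_k+L=\Z^3$ for $k=\lfloor m/2\rfloor$, and for odd $m$ the two conditions are equivalent.

\begin{theorem}\label{lattices}
Let $m$ be odd and at least $31$, or even and at least $62$. Then every $m$-lattice $L$ has $\det L\le N(m)$. If equality holds, then a signed permutation of the coordinates takes $L$ to $L_A$ or $L_B$.
\end{theorem}

\begin{proof}
Suppose that $n=\det L\ge N(m)$; note that $N(m)>\frac4{27}m^3$. Let $k=\lfloor m/2\rfloor$. We will use an integer $D$ with $m+1\le D\le2k+2$. For any such $D$ we have $m\ge\frac{31}{32}D$, and so
\begin{equation}\label{big}
n>\tfrac4{27}\bigl(\tfrac{31}{32}D\bigr)^3>0.134D^3.
\end{equation}
By Proposition~\ref{cube}, $\bar S_{D/2}+L=\R^3$ for $D=2k+2$. Take any $D$ in the stated range for which this covering property holds. By Lemmas \ref{matrix} and \ref{frame}, $L=M\bcc$, where $M$ is $D$-admissible, $\det M>0$, and $T>\frac34D$. The matrix $2M$ has integer entries, because $2Me_j\in L$.

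First we show that $T\ge m$. Otherwise $T\le m-\frac12$, and Lemma~\ref{near} gives
$$n\le\max\bigl\{\Phi(\tfrac34D),\Phi(m-\tfrac12)\bigr\}\le\max\bigl\{\tfrac18D^3,\ \tfrac4{27}(m-\tfrac12)^3+\tfrac{25}4(m+2)\bigr\}<\tfrac4{27}m^3,$$
since $m\ge31$. This is a contradiction.

So $\eta=D-T\le D/32$, and the off-diagonal entries of $M$ are at most $\eta$ in absolute value. Write $d_j=M_{jj}$. By \eqref{big} and Lemma~\ref{near}, $S$ is positive definite, and
$$\tfrac{16}{125}D^3<n-D\eta^2\le4\det S\le4d_1d_2d_3\le d_j(D-d_j)^2.$$
Hence $d_j>D/5$ for each $j$.

Next, let $z$ be a vector with odd coordinates, not all $\pm1$, and let $\varepsilon$ be its sign vector. Each number $\varepsilon_j\,\varepsilon\cdot Me_j$ is at least $d_j-2\eta>0$, and their sum is at least $T-3\eta$. Therefore
\begin{equation}\label{far}
|Mz|\ge\varepsilon\cdot Mz\ge T-3\eta+2(\min_jd_j-2\eta)>D+\tfrac25D-8\eta>D+2.
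\end{equation}

We claim that $u_l\cdot Mu_l\le m$ for each $l$. After changing signs of coordinates we may take $l=1$. The coordinates of $v=Mu_1$ are at least $d_j-2\eta>2$. So if the claim fails, then $m+1\le|v|\le2k+2$. In that case $|v|-2\lceil m/2\rceil$ is $0$, $1$, or $2$. By rounding $v/2$ suitably, we can find $x\in\Z^3$ with
$$0\le x_j\le v_j,\qquad|x|=\lceil m/2\rceil,\qquad|2x-v|\le3.$$
Since $L$ is an $m$-lattice, there is a nonzero $q\in L$ with $|x-q|\le k$. We have $q\ne v$, because $|x-v|\ge k+1$. Thus $2q-v=Mz$, where $z\in2\bcc-u_1$ and $z\ne\pm u_1$. Such a $z$ has odd coordinates, not all $\pm1$. But $|2q-v|\le2k+3\le D+2$, contradicting \eqref{far}. This proves the claim.

The four numbers $u_l\cdot Mu_l$ have sum $4T\ge4m$, so they all equal $m$. Hence $T=m$, and $S$ is diagonal.

If $m$ is odd, then $D=m+1$. If $m$ is even, we have just shown that the generators $Mu_l$ have even coordinate sums. So every integer point whose coordinate sum has the parity of $k+1$ is within $k-1$ of $L$. Every real point is within $\frac32$ of such a point. Hence $\bar S_{k+1/2}+L=\R^3$, and we may repeat the argument with $D=m+1$. In either case \eqref{adm} now gives $|\alpha_j|\le1$.

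The off-diagonal entries of $M$ are the numbers $\pm\alpha_j/2$, so $\alpha_j\in\{0,\pm1\}$. Since $Mu_1\in\Z^3$, we have $2d_i\equiv\alpha_j+\alpha_l\pmod2$ for distinct $i,j,l$. Finally,
$$n=4d_1d_2d_3+\alpha_1^2d_1+\alpha_2^2d_2+\alpha_3^2d_3,\qquad d_1+d_2+d_3=m.$$

If the $\alpha_j$ all have the same parity, then the $d_j$ are integers, and $n\le N(m)$. Equality requires that all $\alpha_j=\pm1$ and that the $d_j$ be $b_0,b_1,b_2$ in some order.

Otherwise we may assume that $\alpha_1\not\equiv\alpha_2\equiv\alpha_3\pmod2$ and $d_2\le d_3$. Then $d_1$, $d_2+\frac12$, and $d_3-\frac12$ are nonnegative integers with sum $m$, and
$$4d_1d_2d_3\le4d_1(d_2+\tfrac12)(d_3-\tfrac12)+d_1\le4b_0b_1b_2+d_1.$$
The first inequality is strict unless $d_2=d_3$. If $\alpha_1=0$, this gives $n\le N(m)$, with equality only when $3\nmid m$ and $(d_1,d_2,d_3)=(\beta,\beta',\beta')$. If $\alpha_1=\pm1$, it gives $n\le4b_0b_1b_2+2d_1$, which is less than $N(m)$ when $d_1<m/2$. And when $d_1\ge m/2$, we have $n\le m^3/8+m<N(m)$.

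It remains to normalize signs in the two cases of equality. Conjugating $M$ by a diagonal sign matrix changes any two signs of $\alpha$. Exchanging two coordinates with equal $d_j$ changes the sign of $\alpha_1\alpha_2\alpha_3$, and two of the $b_i$ are always equal. So $M$ is conjugate to $M_A$ or $M_B$ by a signed permutation matrix.
\end{proof}

\begin{theorem}\label{main}
For every $k\ge0$, the largest size of an undirected Cayley graph of an Abelian group on three generators with diameter at most $k$ is $N(2k+1)$.

For $k\ge15$, up to permuting and inverting the generators, the optimal graphs are exactly those of $\Z^3/L_A$ and, if $k\not\equiv1\pmod3$, $\Z^3/L_B$, where $m=2k+1$. These groups are cyclic.
\end{theorem}

\begin{proof}
For $k\le14$ this is Proposition~\ref{known}. For $k\ge15$, combine Proposition~\ref{known}(a), Proposition~\ref{examples}, and Theorem~\ref{lattices}.

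The groups have odd order. So to see that they are cyclic, it is enough to check that $2M$ has rank at least $2$ modulo every odd prime. The matrix $2M_B$ has a $2\times2$ minor equal to $-1$. In a matrix of rank at most $1$, the entries in positions $12,23,31$ have the same product as those in positions $21,32,13$. In $2M_A$ these products are $-1$ and $1$.
\end{proof}

\subsection*{Generators of order 2}

Graphs of degree $7$ are obtained by adding a generator of order $2$. Dougherty and Faber \cite[Table 4 and Theorem 22]{DF} gave cyclic examples of diameter $k$ and size $2N(2k)$ for $k\ge3$. They verified that these are optimal for $3\le k\le10$ and conjectured that they always are.

\begin{theorem}\label{seven}
For $k\ge31$, the largest size of an undirected Cayley graph of diameter at most $k$ of an Abelian group, on three generators together with one generator of order $2$, is
$$2N(2k)=\begin{cases}(64k^3+108k)/27&\text{if }k\equiv0\pmod3,\\
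(64k^3+60k-16)/27&\text{if }k\equiv1\pmod3,\\
(64k^3+60k+16)/27&\text{if }k\equiv2\pmod3.\end{cases}$$
\end{theorem}

\begin{proof}
Let $G$ have diameter at most $k$ for the generators $g_1,g_2,g_3,\rho$, where $\rho$ has order $2$. Put $\pi(x)=\sum x_ig_i$ and $L=\pi^{-1}\{0,\rho\}$. Then $|G|=2\det L$.

For $x\in\Z^3$, both $\pi(x)$ and $\pi(x)+\rho$ are given by words of length at most $k$. If either word uses $\rho$, then $x$ is within $k-1$ of $L$. If neither does, then $x$ is within $k$ of two different points of $L$. So $L$ is a $2k$-lattice, and Theorem~\ref{lattices} gives $|G|\le2N(2k)$.

For the reverse inequality, let $m=2k$ and $G=\Z^3/2M_A\Z^3$, and let $\rho$ be the class of $M_Au_1$. By Proposition~\ref{examples}, each integer point is within $k-1$ of $L_A$, or else it is within $k$ of both cosets of $2M_A\Z^3$ in $L_A$. So $G$ has diameter at most $k$, and its size is $2N(2k)$.
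\end{proof}

\subsection*{Conclusions}

The undirected problem for three generators is now solved for every diameter, the diameters $k\le14$ being covered by the search in \cite{DF}. For $k\ge15$, non-cyclic groups never attain the optimum. There are at most two optimal graphs, in agreement with the families listed in \cite{Lewis}.

For degree $7$ our result is incomplete: the twenty diameters $11\le k\le30$ remain open. The threshold comes from the constant $31/32$ in Lemma~\ref{frame}, together with the use of the radius $k+1$ at the start of the proof of Theorem~\ref{lattices}. For four generators, Lewis \cite{Lewis} has conjectured an exact formula. Our method relies on the fact that the relevant tetrahedra are unimodular, and we do not know whether it extends to that case.

\end{document}
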